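\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{\mathcal{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\defcitealias{dlmf}{DLMF}

\begin{document}

\title{Optimal convolution roots and sharp differentiability criteria for isotropic positive definite functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every isotropic positive definite function on the sphere of dimension $d\ge2$ has a real-valued isotropic convolution root in weak $L^{2d/(d-1)}$, and that this is optimal. We answer Ziegel's question on Boas--Kac roots in the negative and determine the radius that replaces half the support: a function supported in $[0,c]$ always has a vector-valued root of radius $(\pi+c)/2$, and in no dimension does a smaller radius suffice. Finally, we give sharp conditions at the origin for a derivative of given order to exist everywhere, almost everywhere, or somewhere in $(0,\pi)$.
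\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Sd$ be the unit sphere in $\R^{d+1}$, with geodesic distance $\theta(u,v)=\arccos\langle u,v\rangle$. We write $\Psi_d$ for the class of continuous functions $\psi:[0,\pi]\to\R$ with $\psi(0)=1$ such that the matrix $(\psi(\theta(u_j,u_l)))_{j,l}$ is nonnegative definite for any finite set of points of $\Sd$. If these matrices are nonsingular for distinct points, $\psi$ is \emph{strictly} positive definite. The members of $\Psi_d$ are the correlation functions of isotropic random fields on the sphere; \citet{Gneiting2013} surveys their use in statistics and approximation theory.

Integrals over $\Sd$ refer to the uniform probability measure. Its image under $\theta(u,\cdot)$ is the probability measure $\mu$ on $[0,\pi]$ with density proportional to $(\sin\vt)^{d-1}$. A real- or complex-valued function $g\in L^2(\mu)$ is an \emph{isotropic convolution root} of $\psi$ if
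\[
\psi(\theta(u,v))=\int_{\Sd}g(\theta(u,w))\,\overline{g(\theta(v,w))}\,dw,\qquad u,v\in\Sd.
\]

\citet{Ziegel2014} proved two theorems about the members of $\Psi_d$. They have real-valued isotropic convolution roots, and they have $[(d-1)/2]$ continuous derivatives on $(0,\pi)$, where $[\cdot]$ is the integer part. We sharpen both.

The root theorem, like its extension to compact Gelfand pairs by \citet{Ramabulana2025}, provides a root in $L^2$. Higher integrability can be gained by choosing the signs of its coefficients at random. Following \citet{AyacheTzvetkov2008}, \citet{Imekraz2018} showed that a randomised zonal $L^2$-function lies almost surely in $L^p$ for $p<2d/(d-1)$, and that this can fail at the critical exponent. In Section \ref{sec:int} we find the exact integrability that can be achieved.

\begin{thm}\label{thm:int}
Let $d\ge2$ and $p=2d/(d-1)$.
\begin{enumerate}
\item[(a)] Every $\psi\in\Psi_d$ has a real-valued isotropic convolution root $g$ with
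\[
\sup_{t>0}\,t^p\mu(|g|\ge t)\le C_d\qquad\text{and}\qquad\lim_{t\to\infty}t^p\mu(|g|\ge t)=0,
\]
where $C_d$ depends only on $d$.
\item[(b)] Let $\rho$ be a positive function with $\rho(t)\to0$ as $t\to\infty$. There is a $\psi\in\Psi_d$ all of whose isotropic convolution roots, real or complex, satisfy $t^p\mu(|g|\ge t)\ge\rho(t)$ for all large $t$.
\end{enumerate}
\end{thm}

Next we consider supports. For $c\in(0,\pi)$ let $\Psi_d^c$ consist of the $\psi\in\Psi_d$ that vanish on $[c,\pi]$. \citet[Section 3]{Ziegel2014} asked whether such a function always has a \emph{Boas--Kac root}, that is, a root supported in $[0,c/2]$. On the real line, roots with half the support exist by the theorem of \citet{BoasKac1945}. In $\R^d$ a single root of this kind need not exist \citep{EhmGneitingRichards2004}, but a smooth radial positive definite function of compact support is a sum of convolution squares with half the support \citep{Rudin1970}.

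To cover such sums, we call a square-integrable function $K$ on $\Sd\times\Sd$ with values in a separable Hilbert space a \emph{vector-valued root} of $\psi$ if
\begin{equation}\label{eq:vroot}
\psi(\theta(u,v))=\int_{\Sd}\langle K(u,w),K(v,w)\rangle\,dw
\end{equation}
for almost all $(u,v)$. It has \emph{radius} $r$ if $K(u,w)=0$ for almost all $(u,w)$ with $\theta(u,w)>r$. Thus $\psi$ is the covariance function of a moving average of vector-valued white noise over caps of radius $r$. A root with values in $\R^{d+1}$ is called isotropic if $K(Ou,Ow)=OK(u,w)$ for all orthogonal matrices $O$. The following theorem is proved in Section \ref{sec:supp}.

\begin{thm}\label{thm:supp}
Let $d\ge1$ and $c\in(0,\pi)$.
\begin{enumerate}
\item[(a)] Every $\psi\in\Psi_d^c$ has an isotropic $\R^{d+1}$-valued root of radius $(\pi+c)/2$. If $d\ge3$ is odd, it also has a complex-valued isotropic root of this radius.
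\item[(b)] For every $r\in(0,(\pi+c)/2)$ there is an infinitely differentiable $\psi\in\Psi_d^c$ that has no vector-valued root of radius $r$, isotropic or not.
\item[(c)] There is a strictly positive definite $\psi\in\Psi_d^c$ none of whose real-valued isotropic roots vanishes almost everywhere on any open interval.
\end{enumerate}
\end{thm}

So the theorems of Boas and Kac and of Rudin both fail on every sphere. However small $c$ is, the root may need more than a hemisphere. By part (c), real scalar roots cannot be used in part (a). We do not determine the best radius for complex scalar roots when $d=1$ or $d$ is even.

We turn to differentiability. \citet{TrubnerZiegel2017} showed that $2l$ derivatives of the even continuation of $\psi$ at zero give $2l+[(d-1)/2]$ continuous derivatives on $(0,\pi)$, and that this order is optimal for odd $d$. \citet{Ge2026} proved optimality for even $d$, with examples whose next derivative fails to exist at $\pi/2$. Related results are the local description of absolutely convergent Jacobi series by \citet{CazzanigaMeaney1982}, the optimal H\"older exponent $(d-1)/2$ for the whole class \citep{Dumas2024}, and the transfer of smoothness from a neighbourhood of the pole by \citet{MhaskarTikhonov2012}.

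We determine exactly how much regularity at the origin is needed. Extend $\psi$ to an even $2\pi$-periodic function and put, for $k\in\mathbb N$ and $0<t\le1$,
\[
\omega_k(\psi,t)=\sup_{0<h\le t}\Big|\sum_{j=-k}^k(-1)^j\binom{2k}{k+j}\psi(jh)\Big|.
\]
In particular $\omega_1(\psi,t)=2\sup_{h\le t}(1-\psi(h))$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{thm}\label{thm:diff}
Let $d\ge1$ and let $\psi\in\Psi_d$ be nonconstant. For $0<s<2k$ put $m=s+(d-1)/2$ and $\eta(t)=t^{-s}\omega_k(\psi,t)$. In (a)--(c) let $m$ be an integer.
\begin{enumerate}
\item[(a)] If $\int_0^1\eta(t)\,dt/t<\infty$, then $\psi^{(m)}$ exists and is continuous on $(0,\pi)$.
\item[(b)] If $\int_0^1\eta(t)^2\,dt/t<\infty$, then $\psi^{(m)}$ exists almost everywhere.
\item[(c)] If $\eta(t)\to0$ as $t\to0$, then $\psi^{(m)}$ exists on a dense set.
\item[(d)] If $\eta$ is bounded and $m$ is not an integer, then $\psi^{([m])}$ is locally H\"older continuous of order $m-[m]$ on $(0,\pi)$.
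\end{enumerate}
Moreover, there is a strictly positive definite $\psi^*\in\Psi_d$, with $\omega_k(\psi^*,\cdot)\asymp\omega_k(\psi,\cdot)$ for every $k$, for which all these implications can be reversed. The condition in (a), (b) or (c) holds as soon as $\psi^*$ is $m$ times differentiable on some interval, on a set of positive measure, or at a single point of $(0,\pi)$, respectively. The condition in (d) holds as soon as $\psi^*$ satisfies its conclusion on some interval.
\end{thm}

For example, let $d=2$ and $1-\psi(t)=O(t^{1/2}|\log t|^{-\gamma})$. Then $\psi$ is continuously differentiable on $(0,\pi)$ if $\gamma>1$, differentiable almost everywhere if $\gamma>1/2$, and differentiable somewhere if $\gamma>0$. Each statement fails at the threshold. The theorem is proved in Section \ref{sec:diff}. There we also obtain, in every dimension, functions for which the first derivative beyond the order of Tr\"ubner and Ziegel exists nowhere in $(0,\pi)$.

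\section{Gegenbauer expansions of isotropic functions}\label{sec:prelim}

Throughout, $\lambda=(d-1)/2$ and $z_n=n+\lambda$. The letter $C$ denotes constants that may change from line to line. Let $R_n(\vt)=C_n^\lambda(\cos\vt)/C_n^\lambda(1)$, where $C_n^\lambda$ is the Gegenbauer polynomial, and $R_n(\vt)=\cos n\vt$ if $d=1$. Then $|R_n|\le1$ and $R_n(\pi-\vt)=(-1)^nR_n(\vt)$. The function $R_n(\theta(u,\cdot))$ is an eigenfunction of the negative Laplacian $-\Delta$ with eigenvalue $n(n+d-1)=z_n^2-\lambda^2$.

Let $N_n$ be the dimension of the space of spherical harmonics of degree $n$. The ratio $N_n/n^{2\lambda}$ has a positive limit, and $N_nR_n(\theta(u,v))$ is the kernel of the orthogonal projection onto this space. The functions $Z_n=N_n^{1/2}R_n$ form an orthonormal basis of $L^2(\mu)$. With $\hat f(n)=\int fR_n\,d\mu$ we have $f=\sum_nN_n\hat f(n)R_n$, and spherical convolution multiplies the coefficients $\hat f(n)$.

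By \citet{Schoenberg1942}, $\Psi_d$ consists of the functions
\[
\psi=\sum_{n=0}^\infty b_nR_n,\qquad b_n=N_n\hat\psi(n)\ge0,\qquad\sum_{n=0}^\infty b_n=1.
\]
If all the \emph{Schoenberg coefficients} $b_n$ are positive, $\psi$ is strictly positive definite. As in \citet[Section 3]{Ziegel2014}, comparison of coefficients shows that the isotropic roots of $\psi$ are exactly the functions
\begin{equation}\label{eq:roots}
g=\sum_{n=0}^\infty\eps_nb_n^{1/2}Z_n,\qquad|\eps_n|=1.
\end{equation}
The real-valued ones are those with $\eps_n=\pm1$.

We need two classical tools, and include proofs of the forms that we use. The first is a version of Stieltjes' asymptotic formula.

\begin{lem}\label{lem:asym}
There are numbers $\kappa_n>0$, for which $n^\lambda\kappa_n$ has a positive limit, and smooth functions $A_n:(0,\pi)\to\mathbb C$ such that
\begin{equation}\label{eq:asym}
(\sin\vt)^\lambda R_n(\vt)=\kappa_n\re\big\{e^{i(z_n\vt-\lambda\pi/2)}A_n(\vt)\big\}.
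\end{equation}
If $n\sin\vt\ge1$, then $|A_n(\vt)-1|\le C/(n\sin\vt)$. On compact subsets of $(0,\pi)$, the function $A_n-1$ and each of its derivatives are $O(1/(n+1))$.
\end{lem}

\begin{proof}
For $d=1$ take $\kappa_n=A_n=1$. For $d\ge2$, Laplace's integral \citepalias[18.10.4]{dlmf} reads
\begin{align*}
R_n(\vt)&=c_\lambda\int_{-1}^1(\cos\vt+ix\sin\vt)^n(1-x^2)^{\lambda-1}dx\\
&=\frac{c_\lambda}{i}(\sin\vt)^{1-2\lambda}\int_{e^{-i\vt}}^{e^{i\vt}}\zeta^n(1-\zeta e^{-i\vt})^{\lambda-1}(1-\zeta e^{i\vt})^{\lambda-1}d\zeta,
\end{align*}
with $c_\lambda>0$ and principal powers. We replace the chord by the two radii and obtain
\[
R_n(\vt)=2c_\lambda(\sin\vt)^{1-2\lambda}\im\Big\{e^{i(n+1)\vt}\int_0^1t^n(1-t)^{\lambda-1}(1-te^{2i\vt})^{\lambda-1}dt\Big\}.
\]
Now $1-te^{2i\vt}=2\sin\vt\,e^{i(\vt-\pi/2)}(1+(1-t)w)$ with $w=(-1+i\cot\vt)/2$. This gives \eqref{eq:asym} with $\kappa_n=2^\lambda c_\lambda\mathrm B(\lambda,n+1)$ and $A_n=\E(1+Yw)^{\lambda-1}$, where $Y$ has the beta distribution with parameters $\lambda$ and $n+1$.

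Since $\re(1+Yw)\ge1/2$, we have
\[
|(1+Yw)^{\lambda-1}-1|\le CY|w|(1+Y|w|)^d.
\]
Every $\vt$-derivative of $(1+Yw)^{\lambda-1}$ is $O(Y)$ on compact sets. The estimates follow from $|w|=1/(2\sin\vt)$ and $\E Y^l\le C_l(n+1)^{-l}$.
\end{proof}

We write $U_n(\vt)=(\sin\vt)^\lambda Z_n(\vt)$ and $\nu_n=\kappa_nN_n^{1/2}$. Then $\nu_n\to\nu>0$, and
\begin{equation}\label{eq:U}
\begin{aligned}
&|U_n(\vt)|\le C((n+1)\sin\vt)^\lambda,\\
&|U_n(\vt)-\nu_n\cos(z_n\vt-\lambda\pi/2)|\le C/(n\sin\vt)\quad\text{if }n\sin\vt\ge1.
\end{aligned}
\end{equation}
In particular the $U_n$ are uniformly bounded.

The second tool is a Paley--Wiener theorem; cf.~\citet{Koornwinder1975}. Let $\PW_r$ be the space of even entire functions $F$ with $|F(z)|\le C(1+|z|)^Ce^{r|\im z|}$ for some $C$.

\begin{lem}\label{lem:PW}
Let $r\in(0,\pi)$. A function $f\in L^2(\mu)$ vanishes almost everywhere on $(r,\pi)$ if and only if $\hat f(n)=F(z_n)$, $n\ge0$, for some $F\in\PW_r$. The function $F$ is unique, and it is real on $\R$ if $f$ is real.
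\end{lem}

\begin{proof}
By the Mehler--Dirichlet formula \citepalias[18.10.1]{dlmf}, $R_n=\varphi_{z_n}$, where
\[
\varphi_z(\vt)=c_\lambda'(\sin\vt)^{1-2\lambda}\int_0^\vt\cos(zt)(\cos t-\cos\vt)^{\lambda-1}dt
\]
for $d\ge2$, and $\varphi_z(\vt)=\cos z\vt$ for $d=1$. For $\vt\le r$ we have $|\varphi_z(\vt)|\le Ce^{r|\im z|}$. If $f$ vanishes on $(r,\pi)$, we may therefore take $F(z)=\int f\varphi_z\,d\mu$. Uniqueness is Carlson's theorem.

Conversely, by the Paley--Wiener--Schwartz theorem, $F\in\PW_r$ is the cosine transform of a distribution $T$ supported in $[-r,r]$. Let $\chi\in C_c^\infty(r,\pi)$. The smooth function $W(t,\vt)=\sum_nN_n\hat\chi(n)\cos(z_nt)R_n(\vt)$ solves $\partial_t^2W=(\Delta-\lambda^2)W$ on the sphere with initial data $(\chi,0)$. By finite propagation speed, $W(\cdot,0)$ vanishes near $[-r,r]$. Hence
\[
\int f\chi\,d\mu=\sum_nN_nF(z_n)\hat\chi(n)=T(W(\cdot,0))=0.\qedhere
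\]
\end{proof}

\section{Integrability of convolution roots}\label{sec:int}

In this section $d\ge2$, so that $\lambda\ge1/2$ and $p=d/\lambda$.

\subsection{Proof of Theorem \ref{thm:int}(a)}

Let $I_k=(2^{-k-1}\pi,2^{-k}\pi]$ for $k\ge1$. For a function $h$ on $(0,\pi)$ put
\[
\|h\|_*=\sup_I\Big(\frac1{|I|}\int_I|h(\vt)|^6d\vt\Big)^{1/6},
\]
where $I$ runs through the intervals $I_k$ and $\pi-I_k$. Suppose that $h=(\sin\vt)^\lambda g$ and $\|h\|_*=1$. On $I_k$ and $\pi-I_k$ we have $2^{-k}\le\sin\vt\le2^{-k}\pi$. Chebyshev's inequality and $6\lambda>d$ give
\[
\mu(|g|\ge t)\le C\sum_{k\ge1}2^{-kd}\min\{1,(t2^{-k\lambda})^{-6}\}\le Ct^{-p}.
\]
By homogeneity, every $g$ satisfies
\begin{equation}\label{eq:weak}
\sup_{t>0}t^p\mu(|g|\ge t)\le C\|(\sin\vt)^\lambda g\|_*^p.
\end{equation}
Khintchine's inequality controls the average of a random series over any single $I_k$. To control all of them at once, we use the maximal theorem and translation invariance.

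\begin{prop}\label{prop:random}
For independent symmetric signs $\eps_n$ and finitely many real numbers $a_n$,
\[
\E\Big\|\sum_n\eps_na_nU_n\Big\|_*\le C\Big(\sum_na_n^2\Big)^{1/2},
\]
where $C$ depends only on $d$.
\end{prop}

\begin{proof}
We use the inequalities of Khintchine and L\'evy and the contraction principle; see \citet{Kahane1985}. Assume $\sum a_n^2=1$. Since $U_n(\pi-\vt)=(-1)^nU_n(\vt)$, it is enough to treat the intervals $I_k$. On $I_k$, by \eqref{eq:U},
\[
U_n(\vt)=\mathbf 1\{n\ge2^k\}\,\nu_n\cos(z_n\vt-\lambda\pi/2)+e_{n,k}(\vt),
\]
where $e_{n,k}^2\le Cm_{n,k}$ and $m_{n,k}=\min\{(n+1)2^{-k},2^k/(n+1)\}$. As $\sum_km_{n,k}\le4$, Khintchine's inequality yields
\[
\E\sup_k\frac1{|I_k|}\int_{I_k}\Big|\sum_n\eps_na_ne_{n,k}\Big|^6d\vt\le C\sum_k\Big(\sum_na_n^2m_{n,k}\Big)^3\le C.
\]

It remains to treat the cosine terms. For a finite complex sequence $x=(x_n)$ let
\[
P_x(\vt)=\max_l\Big|\sum_{n\ge l}x_ne^{in\vt}\Big|,\qquad Q(x)=\big\{\mathcal M(P_x^6)(0)\big\}^{1/6},
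\]
where $\mathcal M$ is the centred Hardy--Littlewood maximal operator on the circle. The cosine terms contribute at most $CQ(x)$ with $x_n=\eps_n\nu_na_n$. Now $Q$ is a norm, so the contraction principle gives, for every real $y$,
\[
\E Q(x)\le2\,\E Q\big((x_ne^{iny})_n\big)=2\,\E\big\{\mathcal M(P_x^6)(y)\big\}^{1/6}.
\]
We average over $y$, and apply H\"older's inequality and the boundedness of $\mathcal M$ on $L^2$. This gives
\[
\E Q(x)\le C\Big(\int_0^{2\pi}\E P_x(y)^{12}dy\Big)^{1/12}.
\]
By the inequalities of L\'evy and Khintchine, $\E P_x(y)^{12}\le C$ for all $y$.
\end{proof}

Now take $a_n=b_n^{1/2}$, let $g$ be the root \eqref{eq:roots} with random signs, and let $g_N$ be its partial sums. Proposition \ref{prop:random} shows that $(\sin\vt)^\lambda g_N$ is a Cauchy sequence for the norm $\E\|\cdot\|_*$. Its limit is $(\sin\vt)^\lambda g$, because $g_N\to g$ in $L^2(\mu)$ for every choice of signs. We can therefore fix signs such that $\|(\sin\vt)^\lambda g\|_*\le C$ and, along a subsequence, $\|(\sin\vt)^\lambda(g-g_N)\|_*\to0$.

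The first assertion of part (a) follows from \eqref{eq:weak}. Since $g_N$ is bounded, \eqref{eq:weak} also gives
\[
\limsup_{t\to\infty}t^p\mu(|g|\ge t)\le\sup_{t>0}t^p\mu(|g-g_N|\ge t/2)\le C\|(\sin\vt)^\lambda(g-g_N)\|_*^p,
\]
which proves the second. \qed

\subsection{Optimality: proof of Theorem \ref{thm:int}(b)}

By \eqref{eq:U} there are $C_0,L,\delta_0>0$ such that $|U_n|\le C_0$ and
\begin{equation}\label{eq:large}
\mu\{\vt\in[x,2x]:|U_n(\vt)|\ge\delta_0\}\ge\delta_0x^d\qquad\text{for }L/n\le x\le\pi/4.
\end{equation}
Choose a positive geometric sequence $(a_j)$ with $\sum a_j^2=1$, whose ratio is so small that $C_0\sum_{l>j}a_l\le\delta_0a_j/2$. Let $\psi=\sum_ja_j^2R_{n_j}$, where the positive integers $n_j$ increase rapidly. Put $T_j=a_jn_j^\lambda$ and assume that $T_{j+1}\ge2T_j$. The constants below do not otherwise depend on $(n_j)$.

Every isotropic root has the form $g=\sum_j\eps_ja_jZ_{n_j}$ with $|\eps_j|=1$. The sum of the terms preceding the $j$-th is bounded by $C_1T_{j-1}$. On the set in \eqref{eq:large} with $n=n_j$ we thus have
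\[
|g|\ge\delta_1a_jx^{-\lambda}-C_1T_{j-1},\qquad\delta_1=2^{-\lambda-1}\delta_0.
\]
Given $t$, define $x$ by $\delta_1a_jx^{-\lambda}=2t$. Then $x\le\pi/4$ for large $t$, and $x\ge L/n_j$ if $t\le\delta_2T_j$, where $\delta_2=\delta_1L^{-\lambda}/2$. Hence, for large $j$ and some $\delta_3>0$,
\begin{equation}\label{eq:lower}
t^p\mu(|g|\ge t)\ge\delta_3a_j^p\qquad\text{for }C_1T_{j-1}\le t\le\delta_2T_j.
\end{equation}

Assume also that $C_1T_j\le\delta_2T_{j+1}$. For $\delta_2T_j\le t\le C_1T_j$ we use $\mu(|g|\ge t)\ge\mu(|g|\ge C_1T_j)$ and \eqref{eq:lower} with $j+1$ in place of $j$. It follows that $t^p\mu(|g|\ge t)\ge\delta_4a_j^p$ on the whole interval $[C_1T_{j-1},C_1T_j]$, for some $\delta_4>0$. It remains to take each $n_{j-1}$ so large that $\rho(t)\le\delta_4a_j^p$ for $t\ge C_1T_{j-1}$. \qed

\section{Support of convolution roots}\label{sec:supp}

Fix a smooth even probability density supported in $[-1,1]$, let $\sigma$ be its Fourier transform, and put $\sigma_\eps(z)=\sigma(\eps z)$. Then $\sigma_\eps\in\PW_\eps$. On the real axis $\sigma_\eps$ is real, rapidly decreasing and bounded by $1$ in modulus, and it tends pointwise to $1$ as $\eps\to0$.

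\subsection{Proof of Theorem \ref{thm:supp}(a)}

For $\psi\in\Psi_d^c$, the function $F$ of Lemma \ref{lem:PW} is nonnegative at the points $z_n$, but it may be negative between them. The next proposition repairs this at the cost of increasing the type by $\pi$. The splitting in its proof is an operator version of the decomposition of nonnegative matrices with a chordal pattern \citep{AglerETAL1988}. \citet{FawziETAL2016} combined that decomposition with translations to obtain sums of squares on finite abelian groups.

\begin{prop}\label{prop:interp}
Let $c\in(0,\pi)$ and $r=(\pi+c)/2$. Suppose that $F\in\PW_c$ is real and rapidly decreasing on $\R$, and that $F(z_n)\ge0$ for all $n$. Then there is an even entire function $\tilde F$ with $|\tilde F(z)|\le Ce^{2r|\im z|}$ that is nonnegative and integrable on $\R$ and satisfies $\tilde F(z_n)=F(z_n)$ for all $n$. If $d\ge3$ is odd, $\tilde F$ can be chosen nonnegative on $i\R$ as well.
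\end{prop}

\begin{proof}
The set $\Lambda=\lambda+\mathbb Z$ is symmetric. Let
\[
q(z)=\prod_{\zeta\in\Lambda,\,|\zeta|<\lambda}(z-\zeta),\qquad\Phi=q^2F.
\]
Then $\Phi\ge0$ on $\Lambda$, and $\Phi$ is the Fourier transform of a smooth real even function $\phi$ supported in $[-c,c]$.

Let $H$ be the Hilbert space of real functions with $f(t+2\pi)=(-1)^{d-1}f(t)$, with the scalar product of $L^2(-\pi,\pi)$. It is spanned by $\cos\zeta t$ and $\sin\zeta t$, $\zeta\in\Lambda$. The operator $Tf=\phi*f$ multiplies these functions by $\Phi(\zeta)$. So $T$ is nonnegative and of trace class.

Let $H_1$ and $H_2$ be the subspaces of functions that vanish on $(-r,r)$ and on $(\pi-r,\pi+r)$, respectively. The supports of members of $H_1$ and $H_2$ are at distance at least $2r-\pi=c$. Hence $TH_1\perp H_2$. With $S=T^{1/2}$ this says that $SH_1\perp SH_2$. If $\Pi$ is the orthogonal projection onto the closure of $SH_1$, then
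\[
T=S(I-\Pi)S+S\Pi S.
\]
Both summands are nonnegative. The first vanishes on $H_1$ and the second on $H_2$. Their spectral decompositions give
\[
T=\sum_j\langle\cdot,f_j\rangle f_j,\qquad\sum_j\|f_j\|^2<\infty,
\]
where each $f_j$ is supported, modulo $2\pi$, in $[t_j-r,t_j+r]$ with $t_j\in\{0,\pi\}$.

Put $G_j(z)=\int_{-r}^rf_j(t_j+t)e^{izt}dt$. For $\zeta\in\Lambda$ the function $f_j(t)e^{i\zeta t}$ has period $2\pi$, and therefore
\begin{equation}\label{eq:sos}
\sum_j|G_j(\zeta)|^2=\langle T\cos\zeta t,\cos\zeta t\rangle+\langle T\sin\zeta t,\sin\zeta t\rangle=2\pi\Phi(\zeta).
\end{equation}
In particular, every $G_j$ vanishes at the zeros of $q$. We have $G_j(-z)=\overline{G_j(z)}$ for real $z$, $|G_j(z)|\le C\|f_j\|e^{r|\im z|}$, and $\int_\R|G_j|^2=2\pi\|f_j\|^2$. Thus
\[
\tilde F(z)=\frac1{2\pi q(z)^2}\sum_jG_j(z)G_j(-z)
\]
has the required properties.

If $d\ge3$ is odd, then $\Lambda=\mathbb Z$ and $q$ is odd. We repeat the argument on the subspace of even functions in $H$, with $zq(z)$ in place of $q(z)$. These functions are also even about $\pi$. So each $G_j$ is even, and real on $\R\cup i\R$. In \eqref{eq:sos} the sine term is absent, and the right-hand side becomes $\pi\Phi(\zeta)$; this includes $\zeta=0$, where $\Phi$ vanishes. Being even, $G_j$ vanishes at least twice at $0$, so it is divisible by the even polynomial $zq(z)$. We take $\tilde F(z)=\pi^{-1}\sum_j\{G_j(z)/(zq(z))\}^2$.
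\end{proof}

Let $\psi\in\Psi_d^c$, and let $F\in\PW_c$ interpolate $\hat\psi$. Suppose first that $F$ is rapidly decreasing on $\R$, and take $r$ and $\tilde F$ from Proposition \ref{prop:interp}.

Let $y$ and $z$ be related by $y^2=z^2-\lambda^2$. One of $|z-y|$ and $|z+y|$ is at most $\lambda$, so $|\im y|$ and $|\im z|$ differ by at most $\lambda$. As a function of $y$, $\tilde F(z)$ is therefore even and entire of exponential type at most $2r$. It is nonnegative and integrable on $\R$. By the Boas--Kac--Krein theorem \citep{BoasKac1945,EhmGneitingRichards2004}, such a function equals $|E(y)|^2$ for real $y$, where
\[
E(y)=\int_{-r}^rf(t)e^{iyt}dt,\qquad f\in L^2(-r,r).
\]
Since the function is even, $f$ can be taken real: the factor $E$ without zeros in the open lower half-plane has its zeros symmetric about $i\R$, and so satisfies $\overline{E(-\bar y)}=E(y)$ after multiplication by a unimodular constant. The functions
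\[
G(z)=\int_{-r}^rf(t)\cos(yt)\,dt,\qquad D(z)=\int_{-r}^rf(t)\frac{\sin(yt)}y\,dt
\]
belong to $\PW_r$, are real on $\R$, and satisfy $\tilde F=G^2+(z^2-\lambda^2)D^2$. Hence
\begin{equation}\label{eq:two}
\hat\psi(n)=G(z_n)^2+n(n+d-1)D(z_n)^2.
\end{equation}

Define $g$ and $h$ by $\hat g(n)=G(z_n)$ and $\hat h(n)=D(z_n)$. They are smooth on the sphere by \eqref{eq:two}, and they vanish on $(r,\pi)$ by Lemma \ref{lem:PW}. With $\nabla_w$ the spherical gradient, put
\[
K(u,w)=g(\theta(u,w))\,w+\nabla_wh(\theta(u,w))\in\R^{d+1}.
\]
This kernel is isotropic and has radius $r$. Its first term is normal to the sphere at $w$ and its second term is tangential. Green's formula and \eqref{eq:two} now give \eqref{eq:vroot}.

If $d\ge3$ is odd, we choose $\tilde F\ge0$ on both axes. Then $x\mapsto\tilde F(\sqrt x)$ is entire of order at most $1/2$ and nonnegative on $\R$. Its real zeros have even multiplicity and its other zeros occur in conjugate pairs. Splitting its Hadamard product gives an even entire function $G$ of order at most $1$ with $|G|^2=\tilde F$ on $\R\cup i\R$. The Phragm\'en--Lindel\"of principle, applied to $G(z)e^{\pm irz}$ in each quadrant, shows that $G\in\PW_r$. So $\hat g(n)=G(z_n)$ defines a complex isotropic root that vanishes on $(r,\pi)$.

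For general $F$, we apply these constructions, which do not use the normalisation of $\psi$, to $F\sigma_\eps^2\in\PW_{c+2\eps}$ with small $\eps$. We obtain roots $K_\eps$ of radius $r+\eps$ of the functions $\sum_nb_n\sigma_\eps(z_n)^2R_n$. Expanding $g$ and $h$ writes $K_\eps$ as an orthogonal series in $L^2(\Sd\times\Sd)$. Its $n$-th term lies in a finite-dimensional space independent of $\eps$ and has squared norm at most $b_n$. As $\sum b_n<\infty$, the family $(K_\eps)$ is relatively compact. Any limit point as $\eps\to0$ is a root of $\psi$ of the required kind with radius $r$. \qed

\subsection{Optimality: proof of Theorem \ref{thm:supp}(b)}

\begin{lem}\label{lem:obstr}
Suppose that $\psi\in\Psi_d$ has a vector-valued root of radius $r\in(0,\pi)$. If $D\in\PW_{\pi-r}$ is rapidly decreasing on $\R$, then
\begin{equation}\label{eq:obstr}
|D(z_0)|\,\hat\psi(0)^{1/2}\le\sum_{n=1}^\infty N_n|D(z_n)|\,\hat\psi(n)^{1/2}.
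\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:PW}, the function $h=\sum_nN_nD(z_n)R_n$ vanishes on $(\pi-r,\pi)$. Let $K_n(\cdot,w)$ be the component of degree $n$ of $K(\cdot,w)$. For almost all $w$,
\[
0=\int_{\Sd}K(u,w)h(\theta(u,-w))\,du=\sum_nD(z_n)K_n(-w,w).
\]
The reproducing property gives $\|K_n(-w,w)\|\le N_n^{1/2}\|K_n(\cdot,w)\|_{L^2}$, with equality for $n=0$. Therefore
\[
|D(z_0)|\,\|K_0(\cdot,w)\|_{L^2}\le\sum_{n\ge1}N_n^{1/2}|D(z_n)|\,\|K_n(\cdot,w)\|_{L^2}.
\]
By \eqref{eq:vroot},
\[
\int_{\Sd}\|K_n(\cdot,w)\|_{L^2}^2dw=\int_{\Sd}\int_{\Sd}N_nR_n(\theta(u,v))\psi(\theta(u,v))\,du\,dv=N_n\hat\psi(n).
\]
Minkowski's inequality in the variable $w$ completes the proof.
\end{proof}

We construct functions that violate \eqref{eq:obstr}. The assumption $r<(\pi+c)/2$ is exactly what allows us to choose $\alpha,\beta,\eps>0$ with
\[
\pi\alpha+\eps\le\pi-r,\qquad\pi\beta+\eps\le c/2,\qquad\delta:=\alpha+\beta-\tfrac12>0,\qquad\sigma_\eps(\lambda)\ne0.
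\]
For a large even integer $M$ and $\gamma\in\{\alpha,\beta\}\subset(0,1)$ put
\begin{gather*}
P(z)=\prod_{j=1}^M\Big(1-\frac{z^2}{z_j^2}\Big),\\
S_\gamma(z)=\prod_{j\ge[\gamma M]}\Big(1-\frac{\gamma^2z^2}{j^2}\Big)=\frac{\sin\pi\gamma z}{\pi\gamma z}\prod_{j=1}^{[\gamma M]-1}\Big(1-\frac{\gamma^2z^2}{j^2}\Big)^{-1}.
\end{gather*}
Then $D=S_\alpha\sigma_\eps\in\PW_{\pi-r}$ and $F=PS_\beta^2\sigma_\eps^2\in\PW_c$ are rapidly decreasing on $\R$. We have $F(z_n)=0$ for $1\le n\le M$. Also $F(z_0)>0$, and $F(z_n)\ge0$ for $n>M$ because $M$ is even. By Lemma \ref{lem:PW}, a multiple of $\sum_nN_nF(z_n)R_n$ is a smooth function $\psi\in\Psi_d^c$. As $M\to\infty$,
\begin{equation}\label{eq:left}
|D(z_0)|F(z_0)^{1/2}\longrightarrow\sigma_\eps(\lambda)^2\prod_{j\ge1}(1-\lambda^2/z_j^2)^{1/2}>0.
\end{equation}

To estimate the terms with $n>M$, define for $t>1$
\[
V(t)=\int_0^1\log\Big(\frac{t^2}{x^2}-1\Big)dx=(t+1)\log(t+1)-(t-1)\log(t-1).
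\]
Note that $V(t)\ge2\log(t+1)$ and that the integrand decreases in $x$. For $z=z_n$ with $n>M$, comparison of sums with integrals gives
\[
\log P(z)\le\sum_{j=1}^M\log\Big(\frac{z^2}{j^2}-1\Big)\le MV(z/M)
\]
and
\begin{align*}
\sum_{j=1}^{[\gamma M]-1}\log\Big(\frac{\gamma^2z^2}{j^2}-1\Big)&\ge\int_1^{[\gamma M]}\log\Big(\frac{\gamma^2z^2}{x^2}-1\Big)dx\\
&\ge\gamma MV(z/M)-4\log z-2.
\end{align*}
In the last step the integrand was bounded by $2\log(z/x)$ on $(0,1)$ and on $([\gamma M],\gamma M)$. It follows that
\[
|D(z)|F(z)^{1/2}\le e^4z^8e^{-\delta MV(z/M)}\le e^4z^8(1+z/M)^{-2\delta M}.
\]
Since $N_nz_n^8\le Cz_n^{-2}M^{d+9}(1+z_n/M)^{d+9}$, we obtain for large $M$
\[
\sum_{n\ge1}N_n|D(z_n)|F(z_n)^{1/2}\le CM^{d+9}2^{-2\delta M},
\]
with $C$ independent of $M$. This tends to zero. By \eqref{eq:left}, inequality \eqref{eq:obstr} fails for large $M$. \qed

\subsection{Real-valued roots: proof of Theorem \ref{thm:supp}(c)}

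Let $a=c/(d+1)$ and
\[
f(z)=\frac1{z^2}\Big(1-\frac{\sin az}{az}\Big).
\]
This function belongs to $\PW_a$. On $\R$ it is positive and bounded, and asymptotic to $z^{-2}$. Let $t_0=1/\max_\R f$, and for $0\le t<t_0$ put
\[
a_n(t)=\big\{N_nf(z_n)^d(1+tf(z_n))\big\}^{1/2},\qquad\psi_t=\sum_na_n(t)^2R_n.
\]
Then $n^{(d+1)/2}a_n(t)$ has a positive limit. By Lemma \ref{lem:PW}, $\psi_t$ is a multiple of a strictly positive definite member of $\Psi_d^c$. Its real isotropic roots are the functions $g_{t,\eps}=\sum_n\eps_na_n(t)Z_n$, where $\eps=(\eps_n)$ is a sequence of signs.

Fix an open interval $J\subset(0,\pi)$ with rational endpoints. It suffices to show that only countably many $t$ admit an $\eps$ with $g_{t,\eps}=0$ on $J$. We first show that only countably many $\eps$ can occur. The idea comes from the proof of Szeg\H{o}'s theorem on power series with finitely many distinct coefficients.

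For complex $\chi\in C_c^\infty(J)$ let $\chi_j=\int\chi(\vt)e^{ij\vt}d\vt$. The sequences $(\chi_j)_{j\ge0}$ are dense in $\ell^1$. Indeed, a bounded sequence $(x_j)$ annihilating them defines a distribution $\sum_{j\ge0}x_je^{ij\vt}$ that vanishes on $J$. Its mollifications are continuous boundary values of holomorphic functions in the disc and vanish on an arc, so they are zero. We may thus fix $\chi$ with $\chi_0=1$ and $\sum_{j\ge1}|\chi_j|<1/4$.

Suppose that $g_{t,\eps}=0$ on $J$. Then, for every $n$,
\[
\sum_{j\ge-n}\eps_{n+j}\frac{a_{n+j}(t)}{a_n(t)}\int\chi(\vt)e^{-i(z_n\vt-\lambda\pi/2)}U_{n+j}(\vt)\,d\vt=0.
\]
By Lemma \ref{lem:asym} and integration by parts, the integral is $O((1+|j|)^{-L})$ for every $L$, uniformly in $n$, and it tends to $\nu\chi_j/2$ as $n\to\infty$. The quotient is $O((1+|j|)^{(d+1)/2})$ and tends to $1$. Dominated convergence gives $\sum_{j\ge-n}\eps_{n+j}\chi_j\to0$. Hence
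\[
\Big|\eps_n+\sum_{j=1}^n\eps_{n-j}\chi_{-j}\Big|<\frac12\qquad\text{for all large }n.
\]
This inequality determines $\eps_n$ from its predecessors, and it does not involve $t$. So $\eps$ lies in a countable set that depends only on $J$.

Now fix $\eps$, and suppose that $g_{t,\eps}=0$ on $J$ for uncountably many $t$. The map $t\mapsto g_{t,\eps}\in L^2(\mu)$ extends holomorphically to $|t|<t_0$, so all its Taylor coefficients vanish on $J$. Since $\binom{1/2}{k}\ne0$, this means that
\[
\sum_n\eps_na_n(0)f(z_n)^kZ_n=0\quad\text{on }J,\qquad k\ge0.
\]
Divide by $(\max_nf(z_n))^k$ and let $k\to\infty$. As $f(z_n)\to0$, the limit is a nontrivial finite linear combination of the $Z_n$. It cannot vanish on $J$, and this contradiction completes the proof. \qed

\begin{rem}
Lemma \ref{lem:PW} also identifies the functions that do have a real isotropic Boas--Kac root, in analogy with \citet{EhmGneitingRichards2004}. Let $\psi\in\Psi_d^c$ have the interpolant $F\in\PW_c$. Such a root exists if and only if $F$ is the square of an even entire function. Indeed, the interpolant $G\in\PW_{c/2}$ of a root satisfies $G^2=F$ by uniqueness. Conversely, if $F=G^2$ with $G$ even and entire, then $G\in\PW_{c/2}$, the numbers $G(z_n)$ are real, and $\sum_nN_nG(z_n)^2=1$. So they are the coefficients of a root supported in $[0,c/2]$.
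\end{rem}

\section{Differentiability}\label{sec:diff}

\subsection{Proof of Theorem \ref{thm:diff}(a)--(d)}

For $j\ge0$ put
\[
\psi_j=\sum_{2^j\le n<2^{j+1}}b_nR_n,\qquad B_j=\psi_j(0),\qquad\beta_j=2^{js}B_j.
\]

\begin{lem}\label{lem:modulus}
With constants depending only on $d$ and $k$,
\begin{equation}\label{eq:modulus}
\omega_k(\psi,t)\asymp\sum_nb_n\min\{1,nt\}^{2k},\qquad0<t\le1.
\end{equation}
For $1\le q\le\infty$ we have $\eta\in L^q((0,1),dt/t)$ if and only if $(\beta_j)\in\ell^q$. Moreover, $\eta(t)\to0$ as $t\to0$ if and only if $\beta_j\to0$.
\end{lem}

\begin{proof}
The cosine coefficients of $R_n$ are nonnegative \citepalias[18.5.11]{dlmf}. Thus $R_n(\vt)=\E\cos(X_n\vt)$ for a random variable $X_n\in\{0,\dots,n\}$. The sum in the definition of $\omega_k$ equals
\[
\sum_nb_n\,\E\big(2\sin(X_nh/2)\big)^{2k},
\]
which gives the upper bound in \eqref{eq:modulus}. For the lower bound, note that the mean of $\sin^{2k}(xh/2)$ over $h\in(0,t)$ is at least a constant multiple of $\min\{1,xt\}^{2k}$. Since $\E X_n^2=-R_n''(0)=n(n+d-1)/d\ge n^2/d$, the event $X_n^2\ge n^2/(2d)$ has probability at least $1/(2d)$. This proves \eqref{eq:modulus}.

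Consequently, for $2^{-l-1}\le t\le2^{-l}$,
\[
\eta(t)\asymp\sum_j\beta_j\min\{2^{(l-j)s},2^{(j-l)(2k-s)}\}.
\]
The right-hand side is at least $\beta_l$, and it is the convolution of $(\beta_j)$ with a summable sequence. The remaining assertions follow.
\end{proof}

By Lemma \ref{lem:asym}, for each $l\ge0$ and on each compact subset of $(0,\pi)$,
\begin{equation}\label{eq:block}
|\psi_j^{(l)}|\le CB_j2^{j(l-\lambda)}=C\beta_j2^{j(l-m)}.
\end{equation}
In all four cases $(\beta_j)$ is bounded. So $\psi=b_0+\sum_j\psi_j$ may be differentiated termwise to every order less than $m$. In case (a), $(\beta_j)$ is summable and the same holds for the order $m$. In case (d), let $l=[m]$. An increment of $\psi^{(l)}$ with step $h$ is locally bounded by
\[
C\sum_j2^{j(l-m)}\min\{1,2^j|h|\}\le C|h|^{m-l}.
\]

In case (b), let $\chi\in C_c^\infty(0,\pi)$ be real. For $l\le j$, one integration by parts and \eqref{eq:block} give
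\[
\Big|\int(\chi\psi_l)^{(m)}(\chi\psi_j)^{(m)}d\vt\Big|=\Big|\int(\chi\psi_l)^{(m+1)}(\chi\psi_j)^{(m-1)}d\vt\Big|\le C\beta_l\beta_j2^{l-j}.
\]
Since $(\beta_j)\in\ell^2$, the series $\sum_j(\chi\psi_j)^{(m)}$ converges in $L^2$. Hence $\psi^{(m-1)}$ is locally absolutely continuous.

In case (c), the function $f=\psi^{(m-1)}$ satisfies, at each $\vt\in(0,\pi)$,
\[
|f(\vt+h)+f(\vt-h)-2f(\vt)|\le C\sum_j\beta_j\min\{2^{-j},2^jh^2\}=o(|h|).
\]
We conclude by a classical argument \citep[Chapter II]{Zygmund2002}. On any compact subinterval, $f$ minus its chord has an interior extremum. At that point the two one-sided increments of this difference have the same sign, and their sum is $o(|h|)$. So each is $o(|h|)$, and $f$ is differentiable there. \qed

\subsection{Optimality of Theorem \ref{thm:diff}}

We move the mass of each dyadic block to a single degree and define
\[
\psi^*=\frac12\Big(b_0+\sum_{j=0}^\infty B_jR_{2^j}\Big)+\sum_{n=0}^\infty2^{-n-2}R_n.
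\]
This function belongs to $\Psi_d$ and is strictly positive definite. As $\psi$ is not constant, $\omega_k(\psi,t)$ is at least a constant multiple of $t^{2k}$. So \eqref{eq:modulus} gives $\omega_k(\psi^*,\cdot)\asymp\omega_k(\psi,\cdot)$.

The last series in $\psi^*$ is smooth. With $\zeta_j=2^j+\lambda$, the function $\psi^*$ therefore has the same local regularity on $(0,\pi)$ as
\[
f(\vt)=(\sin\vt)^\lambda\sum_jB_jR_{2^j}(\vt)=\sum_jB_j\kappa_{2^j}\re\big\{e^{i(\zeta_j\vt-\lambda\pi/2)}A_{2^j}(\vt)\big\}.
\]
The next lemma adapts the standard test for Weierstrass functions to the variable amplitudes $A_n$.

\begin{lem}\label{lem:point}
Suppose that, near some $\vt_0\in(0,\pi)$, $f$ differs from a polynomial of degree at most $m$ by $O(|\vt-\vt_0|^m)$. Then $(\beta_j)$ is bounded. If the difference is $o(|\vt-\vt_0|^m)$, then $\beta_j\to0$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(0,\pi)$ equal $1$ near $\vt_0$. Let $\phi$ be a Schwartz function such that $\Phi(\xi)=\int\phi(x)e^{i\xi x}dx$ is supported in $[3/4,3/2]$ and $\Phi(1)=1$. Put
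\[
W_l(h)=\int\chi(\vt)h(\vt)\,2^l\phi(2^l(\vt-\vt_0))\,d\vt.
\]
All moments of $\phi$ vanish. Hence $W_l(f)=O(2^{-lm})$ in the first case, and $W_l(f)=o(2^{-lm})$ in the second.

Let $A$ be one of the functions $A_n$ or $\overline{A_n}$, and write $\chi(\vt)A(\vt)=\int a(\xi)e^{i\xi\vt}d\xi$. By Lemma \ref{lem:asym}, $a$ is rapidly decreasing, uniformly in $n$. We have
\[
W_l(e^{i\zeta\vt}A)=\int a(\xi)e^{i(\zeta+\xi)\vt_0}\Phi(2^{-l}(\zeta+\xi))\,d\xi.
\]
For $\zeta=\zeta_l$ this is $e^{i\zeta_l\vt_0}A(\vt_0)+O(2^{-l})$. For every other $\zeta\in\{\pm\zeta_j:j\ge0\}$ the integrand vanishes unless $|\xi|\ge2^{l-2}-\lambda$. The integral is then $O(2^{-l(m+1)})$, uniformly in $j$. Since $\sum_jB_j\kappa_{2^j}<\infty$, we obtain
\[
|W_l(f)|=\big(\tfrac12+o(1)\big)B_l\kappa_{2^l}+O(2^{-l(m+1)}).
\]
The lemma follows from $2^{lm}B_l\kappa_{2^l}\asymp\beta_l$.
\end{proof}

Taylor's formula and Lemmas \ref{lem:modulus} and \ref{lem:point} give the converses of (c) and (d). For the converses of (a) and (b), $m$ is an integer and we now know that $\beta_j\to0$. Let
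\[
f_0(\vt)=\sum_jB_j\kappa_{2^j}\cos(\zeta_j\vt-\lambda\pi/2).
\]
By Lemma \ref{lem:asym}, the derivatives up to order $m$ of the $j$-th term of $f-f_0$ are $O(2^{-j})$ on compact sets. So $f-f_0$ has $m$ continuous derivatives on $(0,\pi)$. The series $f_0$ may be differentiated termwise $m-1$ times, and its formal derivative of order $m$ is
\begin{equation}\label{eq:lac}
\sum_j\gamma_j\cos\big(\zeta_j\vt+(m-\lambda)\pi/2\big),\qquad\gamma_j=B_j\kappa_{2^j}\zeta_j^m\asymp\beta_j.
\end{equation}
The difference quotient of $f_0^{(m-1)}$ with step $h>0$ differs from the partial sum of \eqref{eq:lac} over $\zeta_j\le1/h$ by at most
\[
C\sum_j\gamma_j\min\{\zeta_jh,1/(\zeta_jh)\},
\]
which tends to zero with $h$. Hence \eqref{eq:lac} converges at every point of $(0,\pi)$ where $\psi^*$ is $m$ times differentiable.

In the variable $\vt/2$, the series \eqref{eq:lac} has the integer frequencies $2\zeta_j$, whose consecutive ratios are at least $(2+\lambda)/(1+\lambda)>1$. If such a lacunary series converges on a set of positive measure, then $\sum\gamma_j^2<\infty$. If it converges at every point of an interval, then $\sum|\gamma_j|<\infty$. See \citet[Chapter V, \S6, and Chapter VI, \S6]{Zygmund2002}. By Lemma \ref{lem:modulus}, these are the conditions in (b) and (a). \qed

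\begin{rem}
The first bound in \eqref{eq:block} contains the differentiability theorem of \citet{Ziegel2014}. For $l\ge1$, the function $\psi$ has $2l$ derivatives at zero if and only if $\sum n^{2l}b_n<\infty$ \citep[Lemma 2.1]{TrubnerZiegel2017}, so part (a) contains the theorem of Tr\"ubner and Ziegel. Now let $l\ge0$ and take $b_n$ proportional to $n^{-2l-1}(\log(n+1))^{-2}$ for $n\ge1$. Then $\psi^*$ has $2l$ derivatives at zero. For $m=2l+[(d-1)/2]+1$ we have $s\ge2l+1/2$, and so $\beta_j\to\infty$. Thus the derivative of $\psi^*$ of this order exists at no point of $(0,\pi)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem[Agler et~al.(1988)]{AglerETAL1988}
Agler, J., Helton, J.~W., McCullough, S., and Rodman, L. (1988).
Positive semidefinite matrices with a given sparsity pattern.
\emph{Linear Algebra Appl.}, \textbf{107}, 101--149.

\bibitem[Ayache and Tzvetkov(2008)]{AyacheTzvetkov2008}
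Ayache, A. and Tzvetkov, N. (2008).
$L^p$ properties for Gaussian random series.
\emph{Trans. Amer. Math. Soc.}, \textbf{360}, 4425--4439.

\bibitem[Boas and Kac(1945)]{BoasKac1945}
Boas, R.~P. and Kac, M. (1945).
Inequalities for Fourier transforms of positive functions.
\emph{Duke Math. J.}, \textbf{12}, 189--206.

\bibitem[Cazzaniga and Meaney(1982)]{CazzanigaMeaney1982}
Cazzaniga, F. and Meaney, C. (1982).
A local property of absolutely convergent Jacobi polynomial series.
\emph{T\^ohoku Math. J.}, \textbf{34}, 389--406.

\bibitem[DLMF(2026)]{dlmf}
\emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov/}.

\bibitem[Dumas(2024)]{Dumas2024}
Dumas, G. (2024).
Regularity of matrix coefficients of a compact symmetric pair of Lie groups.
\emph{Trans. Amer. Math. Soc.}, \textbf{377}.

\bibitem[Ehm et~al.(2004)]{EhmGneitingRichards2004}
Ehm, W., Gneiting, T., and Richards, D. (2004).
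Convolution roots of radial positive definite functions with compact support.
\emph{Trans. Amer. Math. Soc.}, \textbf{356}, 4655--4685.

\bibitem[Fawzi et~al.(2016)]{FawziETAL2016}
Fawzi, H., Saunderson, J., and Parrilo, P.~A. (2016).
Sparse sums of squares on finite abelian groups and improved semidefinite lifts.
\emph{Math. Program.}, \textbf{160}, 149--191.

\bibitem[Ge(2026)]{Ge2026}
Ge, Y. (2026).
Optimal differentiability of isotropic positive definite functions on even-dimensional spheres.
Preprint, arXiv:2608.26092.

\bibitem[Gneiting(2013)]{Gneiting2013}
Gneiting, T. (2013).
Strictly and non-strictly positive definite functions on spheres.
\emph{Bernoulli}, \textbf{19}, 1327--1349.

\bibitem[Imekraz(2018)]{Imekraz2018}
Imekraz, R. (2018).
Concentration et randomisation universelle de sous-espaces propres.
\emph{Anal. PDE}, \textbf{11}, 263--350.

\bibitem[Kahane(1985)]{Kahane1985}
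Kahane, J.-P. (1985).
\emph{Some Random Series of Functions}.
Cambridge University Press, 2nd edition.

\bibitem[Koornwinder(1975)]{Koornwinder1975}
Koornwinder, T. (1975).
A new proof of a Paley--Wiener type theorem for the Jacobi transform.
\emph{Ark. Mat.}, \textbf{13}, 145--159.

\bibitem[Mhaskar and Tikhonov(2012)]{MhaskarTikhonov2012}
Mhaskar, H.~N. and Tikhonov, S. (2012).
Wiener type theorems for Jacobi series with nonnegative coefficients.
\emph{Proc. Amer. Math. Soc.}, \textbf{140}, 977--986.

\bibitem[Ramabulana(2025)]{Ramabulana2025}
Ramabulana, M.~D. (2025).
Delsarte-type extremal problems and convolution roots on homogeneous spaces.
Preprint, arXiv:2511.13908.

\bibitem[Rudin(1970)]{Rudin1970}
Rudin, W. (1970).
An extension theorem for positive-definite functions.
\emph{Duke Math. J.}, \textbf{37}, 49--53.

\bibitem[Schoenberg(1942)]{Schoenberg1942}
Schoenberg, I.~J. (1942).
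Positive definite functions on spheres.
\emph{Duke Math. J.}, \textbf{9}, 96--108.

\bibitem[Tr\"ubner and Ziegel(2017)]{TrubnerZiegel2017}
Tr\"ubner, M. and Ziegel, J.~F. (2017).
Derivatives of isotropic positive definite functions on spheres.
\emph{Proc. Amer. Math. Soc.}, \textbf{145}, 3017--3031.

\bibitem[Ziegel(2014)]{Ziegel2014}
Ziegel, J. (2014).
Convolution roots and differentiability of isotropic positive definite functions on spheres.
\emph{Proc. Amer. Math. Soc.}, \textbf{142}, 2063--2077. arXiv:1201.5833.

\bibitem[Zygmund(2002)]{Zygmund2002}
Zygmund, A. (2002).
\emph{Trigonometric Series}, volume I.
Cambridge University Press, 3rd edition.

\end{thebibliography}

\end{document}
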